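\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Hauray's theorem]{A short proof of Hauray's theorem on
two-dimensional Hamiltonian transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauray proved that the bounded solutions of a planar autonomous transport
equation are renormalized if the field is divergence free, belongs to
$L^2_{loc}$, and has locally a component bounded below by a positive constant.
We give a short proof by means of one explicit average, which regularizes the
solution and produces no commutator. It uses no change of variables and no
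decomposition along level sets, and the component only has to be positive almost
everywhere.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Cauchy problem
\begin{equation}\label{transport}
\partial_t u + b(x)\cdot\nabla u = 0, \qquad u(0,\cdot)=u^o,
\end{equation}
on an open subset $\Omega$ of the plane or of the two-dimensional torus. The
field $b\in L^1_{loc}(\Omega;\RR^2)$ is independent of time, and we always assume
that $\diver b=0$. We use the following notions.

\begin{defn}
A function $u\in L^\infty([0,\infty)\times\Omega)$ is a solution with datum
$u^o\in L^\infty(\Omega)$ if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega u\,(\partial_t\phi+b\cdot\nabla\phi)
=-\int_\Omega u^o\,\phi(0,\cdot)
\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\Omega).
\end{equation}
It is renormalized if, for every $\beta\in C^1(\RR)$, the function $\beta(u)$ is
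a solution with datum $\beta(u^o)$.
\end{defn}

\begin{defn}
Condition {\rm(R)} holds in an open set if every bounded solution on that set is
renormalized.
\end{defn}

In the theory of DiPerna and Lions \cite{DPL,Lio}, (R) is the step on which the
uniqueness and stability of solutions and of almost everywhere flows depend.
They established it for $b\in W^{1,1}_{loc}$. In the plane one has locally
$b=(\partial_2H,-\partial_1H)$ for a Hamiltonian $H$, and this structure can take
the place of differentiability. Bouchut and Desvillettes \cite{BD} exploited it
for continuous fields. Hauray \cite[Theorem~1]{Hau} then obtained (R) for fields
in $L^2_{loc}$ that satisfy, at each point $x$,
\[
(P_x)\qquad b\cdot\xi\ge\alpha\ \text{ a.e. near $x$, for some $\xi\in\RR^2$ and
some $\alpha>0$.}
\]

Hauray's proof straightens the field by the Sobolev map
$x\mapsto(x\cdot\xi,H(x))$. One has to invert this map, control its action on null
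sets, and prove a change of variables formula and the Sobolev regularity of the
inverse. The equation is then transferred in both directions, restricted to almost
every level of $H$, and solved there by a second change of variables. Related
uniqueness theorems for bounded fields are in \cite{CCR,Gus}. For compactly
supported fields, uniqueness is now characterized by a weak Sard property of $H$.
This is due to Alberti, Bianchini and Crippa \cite{ABC} for bounded fields and to
Gusev and Korobkov \cite{GK} for square integrable ones. These results go much
further, but they too reduce the equation to level curves, and they need the fine
structure of those curves.

We prove Hauray's theorem without any such reduction. The tools are Fubini's
theorem, integration by parts and the elementary calculus of $W^{1,2}$ functions.
The proof only needs the weaker condition
\[
(P_x^+)\qquad b\cdot\xi>0\ \text{ a.e. near $x$, for some $\xi\in\RR^2$.}
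\]
The idea is easiest to see for a steady solution $w$, with $b_1>0$. The function
$e^{\lambda H}w$ is again a steady solution, so the field $e^{\lambda H}wb$ has a
Hamiltonian $A\in W^{1,2}$, and $b\cdot\nabla A=0$. Hence
$\lambda e^{-\lambda H}A$ is a steady solution in $W^{1,2}$, to which the ordinary
chain rule applies. It is essentially an average of $w$ in the variable $x_2$, and
it tends to $w$ as $\lambda\to\infty$.

To our knowledge this regularization has not been used for the problem, but its
ingredients are classical. Functions of $H$ serve as multipliers in
\cite{BD,Hau}. Integrating a one-dimensional continuity equation to get a
transport equation for a more regular unknown is a standard device, see
\cite{BJ}. Lemma~\ref{average} is Yosida's argument for the convergence of
resolvents. The reduction to a steady problem is in the spirit of the
skew-adjointness criteria of \cite{Pan,GKPZ}, see also \cite{BC}, and the Cauchy
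sequence argument at $t=0$ comes from the DiPerna--Lions theory.

Section~2 contains the whole proof. The last two sections are complements, in
which we recover the results of \cite{Hau} on critical points and on bounded
solutions for $H=y^2/2+V(x)$.

\section{Main result}

\begin{thm}\label{main}
Let $\Omega'\subset\Omega$ be open. If $b\in L^2_{loc}(\Omega')$ satisfies
$(P_x^+)$ at every $x\in\Omega'$, then {\rm(R)} holds in $\Omega'$.
\end{thm}

\noindent\textbf{Remarks}
\begin{itemize}
\item[i.] Since $(P_x)$ implies $(P_x^+)$, this contains \cite[Theorem~1]{Hau}.
Negative times are covered by changing $b$ into $-b$.
\item[ii.] The exponent $2$ is used to multiply $b$ by gradients that are only as
integrable as $b$. It cannot be lowered, by an example of \cite{DPL} discussed in
\cite[Section~4]{Hau}.
\end{itemize}

\begin{proof}
Write $Lw=\diver(bw)$. In Steps 1 and 2 we prove the steady chain rule in
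$\Omega'$:
\begin{equation}\tag{C}\label{C}
L\beta(w)=\beta'(w)\,Lw\qquad
\text{if $w$ and $Lw$ are bounded and $\beta\in C^1(\RR)$.}
\end{equation}
In Step 3 we deduce (R) from it.

\medskip
\noindent\textbf{Step 1.} An average across the flow.

Property \eqref{C} is local, so we fix $x_0\in\Omega'$. After a rotation, on a
small disc around $x_0$ we have
\[
b_1>0\ \text{ a.e.},\qquad b=(\partial_2H,-\partial_1H),\qquad H\in W^{1,2}.
\]
Take the representative of $H$ that is absolutely continuous on almost every line
parallel to an axis. Choose an open rectangle $Q\ni x_0$, with closure in the disc,
whose two horizontal sides lie on such lines. After a translation these are
$x_2=0$ and $x_2=\ell$. The function $H$ is bounded on both sides and increases
along almost every vertical segment, so $H\in L^\infty(Q)$.

For $g\in L^1(Q)$ and $\lambda>0$, put
\[
Ig(x)=\int_0^{x_2}g(x_1,s)\,ds,\qquad
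K_\lambda g=\lambda e^{-\lambda H}I(e^{\lambda H}g).
\]

\begin{lemma}\label{average}
If $w\in L^\infty(Q)$, then $|K_\lambda(b_1w)|\le\|w\|_\infty$. If $g\in L^1(Q)$,
then $b_1K_\lambda g\to g$ in $L^1(Q)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Since $\partial_2e^{\pm\lambda H}=\pm\lambda b_1e^{\pm\lambda H}$, on almost every
vertical segment we have, omitting $x_1$,
\[
\int_0^{s}\lambda b_1e^{\lambda H}\,dx_2\le e^{\lambda H(s)},\qquad
\int_s^{\ell}\lambda b_1e^{-\lambda H}\,dx_2\le e^{-\lambda H(s)}.
\]
The first inequality gives the first claim. The second gives, by Fubini's theorem,
\begin{equation}\label{contraction}
\|b_1K_\lambda g\|_1\le\|g\|_1 .
\end{equation}
So it suffices to prove the convergence for $g=b_1\psi$ with
$\psi\in C_c^\infty(Q)$, as these functions are dense in $L^1(Q)$ when $b_1>0$
a.e. Integration by parts in $x_2$ gives
$K_\lambda(b_1\psi)=\psi-\lambda^{-1}K_\lambda(\partial_2\psi)$. Hence
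$\|b_1K_\lambda g-g\|_1\le\lambda^{-1}\|\partial_2\psi\|_1$ by
\eqref{contraction}.
\end{proof}

\noindent\textbf{Step 2.} The steady chain rule.

If $w\in L^\infty(Q)$ and $Lw\in L^2(Q)$, the Leibniz rule
\begin{equation}\label{leibniz}
L(gw)=g\,Lw+w\,b\cdot\nabla g
\end{equation}
extends by density from smooth $g$ to all $g\in W^{1,2}(Q)$, because
$bw\in L^2(Q)$. In particular $Lg=b\cdot\nabla g$ for such $g$.

Let $w$ be as in \eqref{C}. After multiplying it by a cutoff equal to $1$ near
$x_0$, we are left with a bounded $w$ with compact support in $Q$ and
$f:=Lw\in L^2(Q)$. Put
\[
z=e^{\lambda H}w,\qquad A=I(b_1z),\qquad
w_\lambda=\lambda e^{-\lambda H}A=K_\lambda(b_1w).
\]
The functions $e^{\pm\lambda H}$ belong to $W^{1,2}\cap L^\infty$ and satisfy
$b\cdot\nabla e^{\pm\lambda H}=0$. So \eqref{leibniz} gives
$\partial_1(b_1z)+\partial_2(b_2z)=e^{\lambda H}f$. We integrate this in $x_2$. As
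$z$ and $f$ vanish near $x_2=0$, we get, in the sense of distributions,
\[
\partial_1A=I(e^{\lambda H}f)-b_2z,\qquad \partial_2A=b_1z .
\]
Thus $A\in W^{1,2}(Q)$ and $b\cdot\nabla A=b_1I(e^{\lambda H}f)$. By the lemma
$|w_\lambda|\le\|w\|_\infty$, so $A$ is also bounded. It follows that
\[
w_\lambda\in W^{1,2}(Q)\cap L^\infty(Q),\qquad
b\cdot\nabla w_\lambda=b_1K_\lambda f .
\]
The chain rule for Sobolev functions now gives
\begin{equation}\label{approx}
L\beta(w_\lambda)=b\cdot\nabla\beta(w_\lambda)=\beta'(w_\lambda)\,b_1K_\lambda f .
\end{equation}
By the lemma, $b_1K_\lambda f\to f$ and $b_1w_\lambda\to b_1w$ in $L^1(Q)$. In
particular $w_\lambda\to w$ a.e. and boundedly along some sequence
$\lambda\to\infty$. The limit of \eqref{approx} is $L\beta(w)=\beta'(w)f$, which
proves \eqref{C}.

\medskip
\noindent\textbf{Step 3.} The time variable.

This step uses only \eqref{C} and $b\in L^1_{loc}$.\footnote{It matters that
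\eqref{C} contains $\beta'(w)$ itself. A weaker chain rule, in which $w$ may be
modified on $\{b=0\}$, does not imply (R), see \cite{DG}.} Let $u$ be a bounded
solution in $\Omega'$. Take $0\le\rho\in C_c^\infty((0,1))$ with integral $1$, and
set
\[
\rho_\eps(s)=\eps^{-1}\rho(s/\eps),\qquad
u_\eps(t,x)=\int_0^\infty\rho_\eps(s-t)\,u(s,x)\,ds\quad(t\ge0).
\]
Then $u_\eps$ is smooth in $t$, $\partial_tu_\eps$ is bounded, and $u_\eps\to u$
a.e. and boundedly as $\eps\to0$. Let $\psi\in C_c^\infty(\Omega')$. The test
function $\rho_\eps(s-t)\psi(x)$ in \eqref{weak} shows that
$Lu_\eps(t)=-\partial_tu_\eps(t)$ for every $t\ge0$. The test function
$\psi(x)\int_s^\infty\rho_\eps$ shows that $\int(u_\eps(0)-u^o)\psi=O(\eps)$, so
$u_\eps(0)\to u^o$ in the sense of distributions.

Let $v$ be either $u_\eps$ or $u_\eps-u_\delta$. By \eqref{C} we have
$L\beta(v)=-\partial_t\beta(v)$ at each time. Hence, for
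$\phi\in C_c^\infty([0,\infty)\times\Omega')$,
\begin{equation}\label{time}
\int_0^\infty\!\!\int_{\Omega'}\beta(v)\,(\partial_t\phi+b\cdot\nabla\phi)
=-\int_{\Omega'}\beta(v(0))\,\phi(0,\cdot).
\end{equation}
First take $v=u_\eps-u_\delta$ and $\beta(v)=v^2$. The left side tends to $0$ as
$\eps,\delta\to0$, by dominated convergence. So $u_\eps(0)$ is Cauchy in
$L^2_{loc}(\Omega')$, and it converges strongly to $u^o$. Now take $v=u_\eps$ and
any $\beta\in C^1(\RR)$. Letting $\eps\to0$ in \eqref{time}, we find that
$\beta(u)$ is a solution with datum $\beta(u^o)$.
\end{proof}

\section{Critical points}

Let $Z$ be the closed set of points of $\Omega$ at which $(P_x^+)$ fails. The
cutoff arguments of \cite{BD} and \cite[Section~3]{Hau} can be applied directly to
the steady problem.

\begin{cor}
Let $b\in L^2_{loc}(\Omega)$. Then {\rm(R)} holds in $\Omega$ in each of the
following cases.
\begin{itemize}
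\item[i.] All the points of $Z$ are isolated.
\item[ii.] The field has a continuous Hamiltonian $H$, and $H(Z)$ is a null set.
\end{itemize}
\end{cor}

\noindent\textbf{Remark.} These two cases contain Corollaries 1 and 2 of
\cite{Hau}. For the second, note that $H$ takes only countably many values on an
open set where $b$ vanishes.

\begin{proof}
By Step 3 it suffices to check \eqref{C}. Let $w$ and $f=Lw$ be bounded. By Step 2
and density,
\begin{equation}\label{tested}
\int_\Omega\big(\beta(w)\,b\cdot\nabla g+\beta'(w)fg\big)=0
\end{equation}
for all $g\in W^{1,2}$ with compact support in $\Omega\setminus Z$. We need this
identity for $g=\psi\in C_c^\infty(\Omega)$.

In the first case, cut $\psi$ off in discs of radius $\eps$ around the finitely many
points of $Z\cap\supp\psi$. The gradients of the cutoffs are bounded in $L^2$, and
the $L^2$ norm of $b$ on the discs tends to $0$. So we may pass to the limit.

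In the second case, $N=H(Z\cap\supp\psi)$ is a compact null set. Take
$g=\theta_n(H)\psi$, where the smooth functions $\theta_n:\RR\to[0,1]$ vanish near
$N$ and tend to $1$ outside $N$. Since $b\cdot\nabla\theta_n(H)=0$, we obtain the
desired identity with the integral restricted to $\{H\notin N\}$. On $\{H\in N\}$
we have $b=0$ a.e., because the gradient of a Sobolev function vanishes a.e. on
the preimage of a null set. It remains to see that $f\psi=0$ a.e. there. Write the
restricted identity for $\beta(w)=w$ and the test function $\psi\zeta$, with
$\zeta$ smooth, and subtract it from the equation $Lw=f$. This gives
$\int_{\{H\in N\}}f\psi\zeta=0$ for all $\zeta$, as required.
\end{proof}

\section{A particle on a line}

Now let $\Omega=\RR^2$, $H(x,y)=y^2/2+V(x)$ and $b=(y,-V'(x))$. Here $b_1$ changes
sign on the axis $y=0$. We average on each side of the axis and show that the
resulting jump disappears in the limit. This gives \cite[Theorem~2]{Hau} for bounded
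data.

\begin{thm}
If $V'\in L^1_{loc}(\RR)$, then {\rm(R)} holds in $\RR^2$. If in addition
$\max(1,-V)^{-1/2}$ is integrable neither at $+\infty$ nor at $-\infty$, then each
bounded datum has exactly one bounded solution.
\end{thm}

\begin{proof}
Suppose that $g\in W^{1,1}_{loc}$ and that $g$ and $\partial_yg$ are locally
bounded. Its mollifications $g_n$ then satisfy
$b\cdot\nabla g_n\to b\cdot\nabla g$ in $L^1_{loc}$. So \eqref{leibniz} holds for
such $g$ whenever $w$ is bounded and $Lw\in L^1_{loc}$.

\medskip
\noindent\textbf{Step 1.} The averages.

To prove \eqref{C}, and hence (R), it suffices to treat a bounded $w$ with compact
support and $f=Lw\in L^1$. Let $Ig$ now mean $\int_y^\infty g(x,s)\,ds$ for $y>0$
and $\int_{-\infty}^yg(x,s)\,ds$ for $y<0$. Put
\[
K_\lambda g=\lambda e^{\lambda H}I(e^{-\lambda H}g),\quad
z=e^{-\lambda H}w,\quad A=I(|y|z),\quad w_\lambda=\lambda e^{\lambda H}A .
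\]
The function $-H$ increases at the rate $|y|$ as one moves vertically towards the
axis. So the proof of Lemma~\ref{average} applies on the upper and lower halves of
a large square. It gives $|w_\lambda|\le\|w\|_\infty$, $|y|K_\lambda f\to f$ in
$L^1$, and $w_\lambda\to w$ a.e. along a sequence.

Integrating $Lz=e^{-\lambda H}f$ in $y$, we find for $\pm y>0$
\[
\partial_xA=\pm I(e^{-\lambda H}f)-V'z,\qquad \partial_yA=-yz .
\]
So in each half-plane $w_\lambda$ belongs to $W^{1,1}$, is Lipschitz in $y$, and
satisfies $b\cdot\nabla w_\lambda=|y|K_\lambda f$. Let
$J_\lambda(x)=w_\lambda(x,0^+)-w_\lambda(x,0^-)$. For $\psi\in C_c^\infty(\RR^2)$,
integration by parts in the two half-planes gives
\begin{equation}\label{jump}
\Big|\int_{\RR^2}\big(\beta(w_\lambda)\,b\cdot\nabla\psi
+\psi\,\beta'(w_\lambda)\,|y|K_\lambda f\big)\Big|
\le C\int_\RR|V'|\,|J_\lambda|\,dx,
\end{equation}
with $C$ independent of $\lambda$.

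\medskip
\noindent\textbf{Step 2.} The jump.

We have $J_\lambda=\lambda e^{\lambda V}\int_\RR yz\,dy$. Integrating
$Lz=e^{-\lambda H}f$ over all $y$ shows that $J_\lambda\in W^{1,1}(\RR)$ and
\[
\lambda^{-1}J_\lambda'=V'J_\lambda+r_\lambda,\qquad
r_\lambda=\int_\RR e^{-\lambda y^2/2}f\,dy .
\]
Here $r_\lambda\to0$ in $L^1(\RR)$, while the $J_\lambda$ are uniformly bounded and
supported in a fixed bounded interval. Therefore
\[
V'|J_\lambda|=\lambda^{-1}|J_\lambda|'-r_\lambda\sgn J_\lambda\longrightarrow0
\]
in the sense of distributions. The left side is dominated by a fixed integrable
function, so it also tends to $0$ weakly in $L^1$. Testing against $\sgn V'$, we see
that the right side of \eqref{jump} tends to $0$. This proves \eqref{C}.

\medskip
\noindent\textbf{Step 3.} Existence and uniqueness.

Approximate $b$ in $L^1_{loc}$ by smooth, compactly supported, divergence free
fields. Any weak-$*$ limit point of the corresponding solutions is a bounded
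solution.

For uniqueness, let $u$ be a bounded solution with datum $0$. By (R), so is $u^2$.
Put $G(x)=|\int_0^x\max(1,-V)^{-1/2}|$, which tends to $\infty$ with $|x|$. For
$M,T>0$ let
\[
\phi=(M-H)_+\,(T-G(x)-ct)_+,\qquad c=1+\sqrt{2(M+1)} .
\]
This function has compact support in $[0,\infty)\times\RR^2$, and the mollification
above allows us to use it in \eqref{weak}. Where $H<M$ we have $|yG'|\le c-1$. So
$\partial_t\phi+b\cdot\nabla\phi$ is negative a.e. on $\{\phi>0\}$ and zero a.e.
elsewhere. Equation \eqref{weak} for $u^2$ then forces $u=0$ a.e. on $\{\phi>0\}$.
As $M$ and $T$ are arbitrary, $u=0$.
\end{proof}

\end{document}
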